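# Finitary power semigroups determine groups and one-sided cancellative semigroups, but not monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tringali proved that an additive subgroup of ℚ is determined, among all semigroups, by its semigroup of non-empty finite subsets. They conjectured the same for all groups. We prove this for every left or right cancellative semigroup. We also prove it for many non-cancellative semigroups, including the multiplicative monoids of unital rings with torsion-free additive group. On the other hand, we construct non-isomorphic countable commutative monoids with isomorphic finitary power semigroups.

## 1. Introduction

For a semigroup $S$, let $\mathcal P(S)$ be the semigroup of non-empty subsets of $S$ under $XY=\{xy:x\in X,\ y\in Y\}$. Let $\mathcal P_{\rm fin}(S)$ be its subsemigroup of finite sets. An isomorphism between power semigroups of $H$ and $K$ *preserves singletons* if it maps the singletons of $H$ onto those of $K$. It then induces an isomorphism $H\to K$.

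### Previous results

- Liu and Tringali [5] proved that $\mathcal P_{\rm fin}(H)\cong\mathcal P_{\rm fin}(K)$ implies $H\cong K$ when $H$ is a subgroup of $(\mathbb Q,+)$ and $K$ is any semigroup. Their proof uses the Evertse–Schlickewei–Schmidt theorem. They conjectured that $K$ must be a group (equivalently, $K\cong H$) whenever $H$ is a group. They also asked whether, for monoids, every isomorphism $\mathcal P_{\rm fin}(H)\to\mathcal P_{\rm fin}(K)$ maps $\mathcal P_{\rm fin}(H^\times)$ onto $\mathcal P_{\rm fin}(K^\times)$.
- Li, Tringali and Wang [4], extending [9], proved that singletons are preserved, for $\mathcal P$ and $\mathcal P_{\rm fin}$, when **both** $H$ and $K$ are cancellative on **both** sides. Liu and Tringali [6] proved the same when both are inverse semigroups.
- Damele and Loi [3] proved that every monoid $H$ is determined among all semigroups by the **large** power semigroup $\mathcal P(H)$.
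- Bhowmik and Tringali [1, Proposition 2.4] proved that cardinality is preserved by isomorphisms between the monoids of finite sets containing $1$, when both underlying monoids are cancellative and one has an element of infinite order.

### New results

In Theorems A–C, **$K$ is an arbitrary semigroup**. A semigroup is *right zero* if $xy=y$ identically, and *left zero* if $xy=x$ identically.

**Theorem A.** *Let $H$ be left cancellative or right cancellative, and let $f:\mathcal P_{\rm fin}(H)\to\mathcal P_{\rm fin}(K)$ be an isomorphism. Then $H\cong K$. Moreover, $f$ preserves singletons unless $H$ is a left or right zero semigroup with at least two elements.*

This proves the conjecture of [5]. Compared with the finitary result of [4], it removes the hypothesis on $K$ and one of the two cancellation laws for $H$. The exception is necessary, since in that case every permutation of $\mathcal P_{\rm fin}(H)$ is an automorphism.

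The next theorem also covers large power semigroups, and needs no identity element.

**Theorem B.** *Let $H$ be a subsemigroup of $C\times R$, where $C$ is cancellative and $R$ is right zero, and suppose that $H$ is not right zero. Then every isomorphism $\mathcal P(H)\to\mathcal P(K)$ or $\mathcal P_{\rm fin}(H)\to\mathcal P_{\rm fin}(K)$ preserves singletons. In particular, every cancellative semigroup is determined among all semigroups by either of its power semigroups.*

Say that $g\in H$ *frees* a set $A\subseteq H$ if the elements $g^ka$ ($k\ge0$, $a\in A$) are pairwise distinct.

**Theorem C.** *Suppose that either*

1. *$H$ has a left cancellative element, and every finite subset of $H$ is freed by some element; or*
2. *$H$ is a monoid with a zero $0\neq1$, and every finite subset of $H\setminus\{0\}$ is freed by some element.*

*Then every isomorphism $f:\mathcal P_{\rm fin}(H)\to\mathcal P_{\rm fin}(K)$ satisfies $|f(A)|=|A|$ for all $A$. In particular, $H\cong K$.*

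We show in Section 5 that this applies to $(\mathbb N,+)\times M$ for every monoid $M$. It also applies to the multiplicative monoid of every non-zero unital ring with torsion-free additive group, such as $M_n(\mathbb Z)$.

Some hypothesis on $H$ is needed, even for monoids.

**Theorem D.**

1. *There are non-isomorphic countable commutative monoids $H,K$ with $\mathcal P_{\rm fin}(H)\cong\mathcal P_{\rm fin}(K)$.*
2. *For the additive monoid $H=\mathbb Z\times\mathbb N$, some automorphism of $\mathcal P_{\rm fin}(H)$ does not preserve $\mathcal P_{\rm fin}(H^\times)$.*

Thus the finitary analogue of the Damele–Loi theorem is false, and the question in [5] on unit groups has a negative answer.

## 2. Fibres

We write $\mathbb N=\{0,1,\dots\}$, and $S^1$ for $S$ with a new identity adjoined. Let $\mathcal D$ denote either $\mathcal P$ or $\mathcal P_{\rm fin}$. For $B,X\in\mathcal D(S)$, define the *fibre*
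$$F(B,X)=\{Z\in\mathcal D(S):BZ=BX\}.$$
A fibre is closed under binary unions. It is also *convex*: it contains every set lying between two of its members. An isomorphism $f$ maps $F(B,X)$ onto $F(f(B),f(X))$.

We use the same notation $F(U,X)\subseteq\mathcal D(S)$ for a non-empty finite $U\subseteq S^1$. If $Q$ is a left cancellative element of $\mathcal D(S)$, then $QU\in\mathcal D(S)$ and
$$UZ=UX\iff (QU)Z=(QU)X. \tag{1}$$
So isomorphisms transport these fibres too, provided such a $Q$ exists.

The reason for allowing $1\in U$ is that every $Z\in F(U,X)$ then satisfies $Z\subseteq UX$. This lets us compute fibres without assuming that $S$ is cancellative.

## 3. Proof of Theorem B

Let $\pi:H\to C$ be the projection. We may assume that $C=\pi(H)$. Note that $H$ is left cancellative. For cancellative $H$, the following lemma is [4, Lemma 2.1].

**Lemma 1.** *Let $A,B,X\in\mathcal D(H)$. If $|F(B,X)|\ge2$ and $|A|\ge2$, then $|F(B,XA)|\ge3$.*

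*Proof.* Since fibres are closed under unions, there are $X_0\subsetneq X_1$ in $F(B,X)$. Fix $x\in X_1\setminus X_0$ and let $a\in A$.

For each $b\in B$ we can write $bx=b'x'$ with $b'\in B$ and $x'\in X_0$. Then $x$ and $x'$ have the same $R$-coordinate, so $\pi(x)\ne\pi(x')$ and hence $xa\ne x'a$. Thus
$$bxa=b'(x'a)\in B(X_1A\setminus\{xa\}).$$
It follows that $X_1A\setminus\{xa\}\in F(B,XA)$. By left cancellation, these sets are distinct for distinct $a\in A$. The fibre also contains $X_1A$. ∎

Let $f:\mathcal D(H)\to\mathcal D(K)$ be an isomorphism. Singletons are left cancellative in $\mathcal D(H)$, so $\mathcal D(K)$ has a left cancellative element and (1) applies to $K$. A semigroup $S$ is right zero exactly when $\mathcal D(S)$ is, so $K$ is not right zero.

Fix $y\in K$ and put $A=f^{-1}(\{y\})$. We claim that $|A|=1$. By (1) and Lemma 1, it suffices to find non-empty finite sets $U\subseteq K^1$ and $Y\subseteq K$ with
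$$|F(U,Y)|\ge2,\qquad |F(U,Yy)|\le2. \tag{2}$$

**Case 1: some idempotent $e\in K$ is not a left identity.** Choose $z$ with $ez\ne z$, and take $U=\{1,e\}$ and $Y=\{z\}$. Both $\{z\}$ and $\{z,ez\}$ lie in $F(U,Y)$. Every member of $F(U,Yy)$ is contained in $\{zy,ezy\}$ and contains $zy$. So (2) holds.

**Case 2: for some $z\in K$, the elements $z^ky$ ($k\ge1$) are distinct.** Take $U=\{1,z\}$ and $Y=\{z,z^3\}$, as in the count in [5, Proposition 3.2]. Both $Y$ and $Y\cup\{z^2\}$ lie in $F(U,Y)$. The equation
$$Z\cup zZ=\{zy,z^2y,z^3y,z^4y\}$$
forces $\{zy,z^3y\}\subseteq Z\subseteq\{zy,z^2y,z^3y\}$. So (2) holds.

**Case 3: neither of the above.** Here we count directly. The element $y$ has finite order, so some power $y^n$ is idempotent and hence a left identity.

For every $z\in K$ there are $k\ne l$ with $z^ky=z^ly$. Multiplying on the right by $y^{n-1}z$ shows that $z$ has finite order. Since $K$ is not right zero, it contains a non-idempotent $z$. Some power of $z$ is a left identity, so $G=\{z,z^2,\dots\}$ is a cyclic group of order $m\ge2$ whose identity is a left identity of $K$.

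We have $|Gy|=m$, because $Gy\cdot y^{n-1}z=G$. The fibre $F(G,\{y\})$ consists of the non-empty subsets of $Gy$, so it has $2^m-1$ elements.

On the other side, $A^n$ is a left identity of $\mathcal D(H)$. Hence $\pi(A)^nc=\{c\}$ for all $c\in C$. By cancellativity, $\pi(A)=\{a\}$ for some $a$, and $a^n$ is the identity of $C$. Write $A=\{a\}\times R_A$. For $r\in R_A$ we have $H\supseteq H(a,r)^n=C\times\{r\}$.

Put $B=f^{-1}(G)$. The members of $F(B,A)$ are exactly the sets
$$\bigcup_{r\in R_A}Z_r\times\{r\},\qquad Z_r\in\mathcal D(C),\quad \pi(B)Z_r=\pi(B)a.$$
Therefore $2^m-1=\kappa^s$, where $s=|A|$ and $\kappa$ is the number of choices for each $Z_r$. Both $\kappa$ and $s$ must be finite, and $\kappa\ge3$ is odd. If $s$ is even, then $\kappa^s\equiv1\pmod 4$, which is impossible. If $s>1$ is odd, then $(\kappa^s+1)/(\kappa+1)$ is an odd divisor of $2^m$ greater than $1$, which is also impossible. So $|A|=1$.

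This proves the claim. Consequently $f^{-1}$ embeds $K$ in $H$, so $K$ also satisfies the hypotheses imposed on $H$. Exchanging the roles of $H$ and $K$ shows that $f$ maps singletons to singletons.

For the last assertion of the theorem, take $|R|=1$; the one-element semigroup is a trivial case. ∎

## 4. Proof of Theorem C

Let $f:\mathcal P_{\rm fin}(H)\to\mathcal P_{\rm fin}(K)$ be an isomorphism. Under either hypothesis, $H$ has a left cancellative element $c$. For $U\subseteq\mathbb N$ write $g^U=\{g^u:u\in U\}\subseteq H^1$. Intervals below are intervals of integers.

Although $f$ need not preserve unions, it does so on certain fibres.

**Lemma 2.** *Suppose that $g$ frees $A\in\mathcal P_{\rm fin}(H)$. For $V,W\subseteq A$ put*
$$Z(V,W)=A\cup gV\cup g^2W\cup g^3A.$$
*These sets form the fibre $\mathcal F=F(cg^{[0,2]},Z(\varnothing,\varnothing))$, and $f$ preserves unions on $\mathcal F$. Moreover,*
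$$|f(Z(A,\varnothing))\setminus f(Z(\varnothing,\varnothing))|=|A|.$$

*Proof.* By (1), $\mathcal F$ is the solution set of $g^{[0,2]}Z=g^{[0,5]}A$. Every solution lies in $g^{[0,5]}A$. Since $g$ frees $A$, the equation is then equivalent to $A\cup g^3A\subseteq Z\subseteq g^{[0,3]}A$. This proves the first assertion.

Define
$$Z\vee Z'=f^{-1}\bigl(f(Z)\cup f(Z')\bigr).$$
This operation is commutative and idempotent, and $\mathcal F$ is closed under it. For each non-empty finite $U\subseteq\mathbb N$, the relation $g^UZ=g^UZ'$ is a congruence for $\vee$. Indeed, by (1) it is the kernel of the map $Z\mapsto f(cg^U)f(Z)$, which takes $\vee$ to $\cup$.

Take
$$U_1=\{0,2,3,4\},\quad U_2=\{0,1,2,4\},\quad U_3=\{0,1,2,4,5,7,8,9\}.$$
Direct computation gives the disjoint unions
$$\begin{aligned}
g^{U_1}Z(V,W)&=g^{[0,7]\setminus\{1\}}A\ \cup\ gV,\\
g^{U_2}Z(V,W)&=g^{[0,7]\setminus\{6\}}A\ \cup\ g^6W,\\
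g^{U_3}Z(V,W)&=g^{[0,12]\setminus\{6\}}A\ \cup\ g^6(V\cup W).
\end{aligned}$$
So having the same $V$, the same $W$, or the same $V\cup W$ defines, in each case, a congruence on $(\mathcal F,\vee)$. Hence there are commutative idempotent operations $\vee_1,\vee_2,\vee_3$ on the subsets of $A$ with
$$Z(V,W)\vee Z(V',W')=Z(V\vee_1V',\,W\vee_2W')$$
and
$$(V\vee_1V')\cup(W\vee_2W')=(V\cup W)\vee_3(V'\cup W').$$

We now use an Eckmann–Hilton argument. Setting $W=W'=\varnothing$ gives $\vee_1=\vee_3$, and setting $V=V'=\varnothing$ gives $\vee_2=\vee_3$. Setting $V'=W$ and $W'=V$ then gives $V\vee_1W=V\cup W$. Thus $\vee=\cup$ on $\mathcal F$.

It follows that $f$ preserves and reflects inclusion on $\mathcal F$. The fibre $f(\mathcal F)$ is convex. So the sets between $f(Z(\varnothing,\varnothing))$ and $f(Z(A,\varnothing))$ are exactly the $2^{|A|}$ sets $f(Z(V,\varnothing))$. The last assertion follows. ∎

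Let $g\in H$ have infinite order, and put
$$L=f(\{g,g^4\}),\qquad L'=f(\{g,g^2,g^4\}),\qquad B=f(cg^{[0,2]}).$$
Lemma 2, applied to $\{g\}$, shows that $BL=BL'$ and that $L'=L\cup\{x\}$ for some $x\in K$.

If $g$ frees $A$, then it also frees $gA$, and $|gA|=|A|$. Lemma 2, applied to $gA$, gives
$$|xf(A)\setminus Lf(A)|=|A|. \tag{3}$$
It also shows that $Lf(A)$ is the least member of its fibre. That is, for $T\in\mathcal P_{\rm fin}(K)$,
$$BT=BLf(A)\ \Longrightarrow\ Lf(A)\subseteq T. \tag{4}$$
Note that $x$ depends on $g$ but not on $A$.

**Proof under hypothesis 1.** An element that frees a non-empty set has infinite order. So (3) gives $|A|\le|f(A)|$ for every $A$. Hence there is an injective homomorphism $\iota:K\to H$ with $f^{-1}(\{y\})=\{\iota(y)\}$.

Fix $A$, put $D=f(A)$, and choose $g$ freeing $A\cup\iota(D)$. Define $L,L',B,x$ from this $g$.

Let $d\in D$. By (3) for $\{\iota(d)\}$, we have $xd\notin Ld$. So $T=L'D\setminus\{xd\}$ contains $Ld$, and
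$$Bxd\subseteq BL'd=BLd\subseteq BT.$$
Thus $BT=BL'D=BLD$, and (4) gives $xd\notin LD$. As this holds for every $d\in D$, equation (3) becomes $|xD|=|A|$.

It remains to show that $|xD|=|D|$. Suppose that $xd=xd'$ for distinct $d,d'\in D$, and put $A'=\{\iota(d),\iota(d')\}$. Then $\iota(x)A'=\{\iota(xd)\}$. Applying $f$ gives $xf(A')=\{xd\}$. But $g$ frees $A'$, so (3) gives $|xf(A')|\ge2$, a contradiction. Hence $|f(A)|=|A|$.

**Proof under hypothesis 2.** Every element of $f(\{1\})$ is an identity of $K$. So $K$ is a monoid and $f(\{1\})=\{1\}$.

Put $E=\{1,0\}$ and $E'=f(E)$. The equation $EZ=E$ has exactly two solutions, $\{1\}$ and $E$. So $E'T=E'$ has exactly the two solutions $\{1\}$ and $E'$. Closure under unions and convexity force $E'=\{1,z\}$ with $z\ne1$. We have $z^2\in E'$, and $z^2=1$ would make $\{z\}$ a third solution. Thus $z^2=z$.

Suppose that $A=f^{-1}(\{y\})$ contains $0$. Then $EA=A$, so $E'y=\{y\}$. Since $1\in E'$, the only solution of $E'T=\{y\}$ is $\{y\}$. Hence $A$ is the only solution of $EZ=A$. This forces $A=\{0\}$, since otherwise $A\setminus\{0\}$ is another solution.

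This applies to $y=z$, because $E'z=\{z\}$ gives $0\in f^{-1}(\{z\})$. So $f(\{0\})=\{z\}$, and $z$ is a zero of $K$. Multiplying by $E$ gives
$$f(A\cup\{0\})=f(A)\cup\{z\}\quad\text{for all }A.$$
In particular, $0\in A$ if and only if $z\in f(A)$.

It therefore suffices to treat sets $A$ avoiding $0$. For these, (3) gives $|A|\le|f(A)|$. So $\iota:K\to H$ is defined as before, with $\iota(z)=0$. If $0\notin A$, then $0\notin A\cup\iota(f(A))$, and the preceding argument applies unchanged. ∎

## 5. Proof of Theorem A

The following observation appears for cancellative monoids in [1, Lemma 2.2].

**Lemma 3.** *Let $g\in H$ be left cancellative and let $A\subseteq H$ be finite. If $g^na\ne a$ for all $n\ge1$ and $a\in A$, then some power of $g$ frees $A$.*

*Proof.* For $a,b\in A$ there is at most one $n\ge0$ with $g^na=b$. Choose $N\geq 1$ larger than all these exponents. If $g^{Nk}a=g^{Nl}b$ with $k\ge l$, then $g^{N(k-l)}a=b$. Hence $k=l$ and $a=b$. ∎

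Taking $g=(1,1_M)$ in $\mathbb N\times M$, or $g=2$ in a unital ring with torsion-free additive group, gives the examples stated after Theorem C.

**Proof of Theorem A.** Passing to opposite semigroups if necessary, assume that $H$ is left cancellative.

Suppose first that $H$ has an element $h$ of infinite order. We verify hypothesis 1 of Theorem C. Given $A\in\mathcal P_{\rm fin}(H)$, choose $a\in A$ with $aH$ minimal under inclusion.

- If $aH\ne H$, left cancellation gives $a^2H\subsetneq aH$. An equality $a^nb=b$ with $b\in A$ and $n\geq1$ would give $bH=a^{2n}bH\subseteq a^2H$, contradicting minimality. So Lemma 3 applies with $g=a$.
- If $aH=H$, then $bH=H$ for all $b\in A$. An equality $h^nb=b$ would make $h^n$ a left identity, giving $h^{n+1}=h$. So Lemma 3 applies with $g=h$.

By Theorem C, $f$ preserves cardinalities, and in particular singletons.

Now suppose that every element of $H$ has finite order. By left cancellation, every idempotent is a left identity, so $aH=H$ for all $a$. Thus $H$ is right simple and left cancellative. Such a semigroup is the direct product of a group and a right zero semigroup [2, Theorem 1.27]. Theorem B therefore applies unless $H$ is right zero.

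If $H$ is right zero, then so is $K$. The equality $|\mathcal P_{\rm fin}(H)|=|\mathcal P_{\rm fin}(K)|$ gives $|H|=|K|$, and hence $H\cong K$. If $|H|=1$, singletons are trivially preserved. ∎

## 6. Proof of Theorem D

### Part 2

For $X\in\mathcal P_{\rm fin}(\mathbb Z\times\mathbb N)$, let $m(X)$ be the coordinatewise minimum of $X$. Let $\sigma(a,b)=(b,a)$, and put
$$f(X)=m(X)+\sigma(X-m(X)).$$
Since $X-m(X)\subseteq\mathbb N^2$, we have $f(X)\subseteq\mathbb Z\times\mathbb N$. The maps $m$ and $\sigma$ are additive, and $m(f(X))=m(X)$. So $f$ is an involutive automorphism. It sends the set of units $\{(0,0),(1,0)\}$ to $\{(0,0),(0,1)\}$, which contains a non-unit. ∎

### Part 1

We combine two known devices. One is the reflection $X\mapsto\max X-X$ of finite sets of integers [10]; see [8] for related phenomena in reduced power monoids. The other is to hide one extra element among infinitely many subsets, in the spirit of Mogiljanskaja's examples [7].

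**The monoids.** Put
$$\Gamma=\mathbb Z[1/2]\times\mathbb Z[1/3],\qquad t=(1,1),\qquad \Lambda=\mathbb Z[1/6].$$
The map $\pi:\Gamma\to\Lambda$, $\pi(a,b)=a-b$, is onto with kernel $\mathbb Zt$. Order $\Lambda$ as usual, and order $\Gamma$ lexicographically by $(a-b,a)$. Both are totally ordered groups, and $\pi$ is weakly increasing.

Let $B$ consist of the triples $(d,e,\gamma)$ with $d,e\in\mathbb N$ and
$$\gamma\in\mathbb Nt\ \text{ if } d=e=0,\qquad \gamma\in\Gamma\ \text{ if } d=0<e,\qquad \gamma\in\Lambda\ \text{ if } d>0.$$
Add triples coordinatewise. Whenever an element of $\Gamma$ is combined with an element of $\Lambda$, first apply $\pi$ to it. Then $B$ is a commutative monoid. Put $V=\{(0,0,nt):n\in\mathbb N\}$ and $I=B\setminus V$. The set $I$ is an ideal. Adding an element of $V$ fixes every triple with $d>0$.

Let $M$ be the set of quadratic monomials $x_ix_j$ in commuting variables $x_1,x_2,\dots$. Make
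$$S=\{0,*\}\cup\{x_1,x_2,\dots\}\cup M$$
a commutative semigroup by setting $x_i\cdot x_j=x_ix_j$ and all other products equal to $0$. Inside $B\times S^1$, written multiplicatively, define
$$V'=V\times\{1\},\quad \widehat J=I\times S,\quad J=I\times(S\setminus\{*\}),\quad T=V'\cup\widehat J.$$
We call the second coordinate of an element of $T$ its *label*.

Let $p=(5,0,1)$ and $q=(5,0,-1)$. For $r\in\{p,q\}$ put
$$J_r=J\cup\{(r,*)\},\qquad H_r=V'\cup J_r.$$
The sets $\widehat J$, $J$ and $J_r$ are ideals of the monoid $T$. So $H_p$ and $H_q$ are countable commutative monoids.

**Step 1: $H_p\not\cong H_q$.** Suppose that $\varphi:H_p\to H_q$ is an isomorphism. Two elements of $T$ have the same cube exactly when they have the same $B$-coordinate. So $\varphi$ induces an automorphism $\psi$ of $B$.

Since $V=\{v\in B:v+u=u\text{ for some }u\in B\}$, the map $\psi$ preserves $V$ and fixes its generator $(0,0,t)$. Hence $\varphi(J_p)=J_q$. We have $J_r^2=(I+I)\times(M\cup\{0\})$ and $r\in I+I$. So $(r,*)$ is the only element of $J_r\setminus J_r^2$ that has the same square as some element of $J_r^2$. Therefore $\psi(p)=q$.

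The triples with $d=0$ are exactly those not fixed by adding $(0,0,t)$. They form a $\psi$-invariant cancellative monoid with group of differences $\mathbb Z\times\Gamma$, so $\psi$ induces an automorphism of that group. This automorphism preserves the two factors of $\Gamma$, since they consist of the elements divisible by all powers of $2$ and of $3$, respectively. As it fixes $t$, it fixes $\varepsilon=(1,0)\in\Gamma$.

Let $\chi:B\to\Lambda$ be the homomorphism taking the third coordinate, followed by $\pi$ when $d=0$. Put $w=(0,1,0)$ and $w'=(0,1,\varepsilon)$. By the preceding paragraph, $\chi\psi(w')-\chi\psi(w)=1$. Applying $\chi\psi$ to
$$p+w=5(1,0,0)+w'$$
gives $-1\in1+5\Lambda$. This is false, since $2/5\notin\Lambda$.

**Step 2: a reflection.** For $X\in\mathcal P_{\rm fin}(B)$, consider the elements of $X$ whose pair $(d,e)$ is lexicographically least. Let $c(X)$ be the sum of the least and the greatest of their third coordinates. For $(d,e,\gamma)\in X$ put
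$$\rho_X(d,e,\gamma)=(d,e,c(X)-\gamma).$$
This lies in $B$: if $d=0$ then $c(X)\in\Gamma$, and if $d=e=0$ then $c(X)-\gamma\in\mathbb Nt$.

The orders are translation invariant and $\pi$ is weakly increasing, so $c(X+Y)=c(X)+c(Y)$. Hence
$$\rho_{X+Y}(u+v)=\rho_X(u)+\rho_Y(v)\qquad(u\in X,\ v\in Y).$$
Also $c(\rho_X(X))=c(X)$.

For $X\in\mathcal P_{\rm fin}(T)$ with projection $\bar X\subseteq B$, define
$$\tau(X)=\{(\rho_{\bar X}(u),s):(u,s)\in X\}.$$
By these identities, $\tau$ is an involutive automorphism of $\mathcal P_{\rm fin}(T)$. It preserves $\mathcal P_{\rm fin}(J)$ and $\mathcal P_{\rm fin}(\widehat J)$.

If $X$ meets $V'$, then $c(\bar X)\in\mathbb Zt$, so the reflection interchanges $p$ and $q$. Thus $\tau$ maps the finite subsets of $H_p$ meeting $V'$ bijectively onto those of $H_q$ meeting $V'$.

**Step 3: hiding the extra element.** For $r\in\{p,q\}$ we construct a bijection $\beta=\beta_r:\mathcal P_{\rm fin}(J_r)\to\mathcal P_{\rm fin}(J)$ such that, for all $X$,
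$$Y\beta(X)=YX\qquad\text{for } Y\in\mathcal P_{\rm fin}(\widehat J), \tag{5}$$
$$\beta(YX)=Y\beta(X)\qquad\text{for } Y\in\mathcal P_{\rm fin}(T). \tag{6}$$

Write $X=X^\circ\cup(\{r\}\times Z)$, where $Z\subseteq M\cup\{*\}$ and $X^\circ$ avoids $\{r\}\times(M\cup\{*\})$. We put
$$\beta(X)=X^\circ\cup(\{r\}\times b(Z)).$$
Here $b$ is a bijection from the finite subsets of $M\cup\{*\}$ to those of $M$. It depends only on $X^\circ$, as follows.

- *Type 1: some variable $x_i$ is a label in $X^\circ$.* Let $n$ be the largest such $i$. Let $b$ be induced by the bijection $M\cup\{*\}\to M$ that sends $*\mapsto x_{n+1}^2$ and $x_j^2\mapsto x_{j+1}^2$ for $j>n$, and fixes everything else.
- *Type 2: all labels in $X^\circ$ lie in $M\cup\{0\}$.* Let $n$ be the largest index occurring in them, or $0$ if there is none. Put $\mathcal E_n=\{\{x_{n+1}^2,x_j^2\}:j>n+1\}$. For each $n$ fix a bijection of countably infinite sets $\mathcal E_n\cup\{Z:*\in Z\}\to\mathcal E_n$. Let $b$ be this bijection, extended by the identity.

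In both cases $b(\varnothing)=\varnothing$, so $\beta$ is a bijection. All elements of $\{r\}\times(M\cup\{*\})$ have the same product with any given element of $\widehat J$. This gives (5).

To prove (6), suppose first that $Y\subseteq\widehat J$. Then $YX$ has type 2, say with parameter $n$, and has no label $*$. If $x_{n+1}^2$ and $x_j^2$ are labels in $YX$, then $x_{n+1}$ and $x_j$ are labels in both $X$ and $Y$. So $x_{n+1}x_j$ is also a label in $YX$. By the definition of $n$, it must lie in the $Z$-part of $YX$. Hence that $Z$-part is not in $\mathcal E_n$, and $\beta(YX)=YX=Y\beta(X)$.

Otherwise write $Y=Y_0\cup Y_1$ with $\varnothing\ne Y_0\subseteq V'$ and $Y_1\subseteq\widehat J$. By (5),
$$\begin{aligned}
YX&=Y_0X^\circ\cup(\{r\}\times Z)\cup Y_1X,\\
Y\beta(X)&=Y_0X^\circ\cup(\{r\}\times b(Z))\cup Y_1X.
\end{aligned}$$
The set $Y_0X^\circ$ has the same labels as $X^\circ$ and avoids $\{r\}\times(M\cup\{*\})$.

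If $X$ has type 1 with parameter $n$, every label in $Y_1X$ is $0$ or $x_ix_j$ with $i\le n$. So $YX$ has the same type and parameter, and the bijection defining $b$ fixes all the added monomials. If $X$ has type 2, every label in $Y_1X$ is $0$. So $YX$ has the same type, parameter and $Z$-part. In both cases (6) follows.

**Step 4: the isomorphism.** Define $f:\mathcal P_{\rm fin}(H_p)\to\mathcal P_{\rm fin}(H_q)$ by
$$f(X)=\begin{cases}\tau(X)&\text{if }X\text{ meets }V',\\ \beta_q^{-1}\tau\beta_p(X)&\text{if }X\subseteq J_p.\end{cases}$$
By Steps 2 and 3, $f$ is a bijection. If $X$ and $Y$ both meet $V'$, then $f(YX)=f(Y)f(X)$.

By commutativity, it remains to treat $X\subseteq J_p$. Using (6) for $\beta_p$ and for $\beta_q$, we get
$$f(YX)=\beta_q^{-1}\bigl(\tau(Y)\,\tau\beta_p(X)\bigr)=\tau(Y)f(X).$$
If $Y$ meets $V'$, this is $f(Y)f(X)$. If $Y\subseteq J_p$, then for every $Q\in\mathcal P_{\rm fin}(\widehat J)$, two applications of (5) give
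$$Qf(Y)=Q\,\tau\beta_p(Y)=\tau\bigl(\tau(Q)\beta_p(Y)\bigr)=\tau\bigl(\tau(Q)Y\bigr)=Q\,\tau(Y).$$
Taking $Q=f(X)$ yields $f(YX)=f(Y)f(X)$. So $\mathcal P_{\rm fin}(H_p)\cong\mathcal P_{\rm fin}(H_q)$, while $H_p\not\cong H_q$. ∎
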